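\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\defin}[1]{\textbf{#1}}
\numberwithin{equation}{section}

\title{Homotopy invariants and the geography of symplectic fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

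\begin{document}

\begin{abstract}
We show that the Euler characteristics and signatures of the minimal
symplectic fillings of a planar spinal open book are bounded by an explicit
function of the first homology of the $3$-manifold and the Gompf invariant
of the plane field. The bound is attained for every first Betti number and
every order of the torsion subgroup. With one constant changed, it holds for
all contact $3$-manifolds that admit a uniruled cap.
\end{abstract}

\maketitle

\section{Introduction}

Stipsicz's conjecture \cite{Sti} that the Stein fillings of a contact
$3$-manifold realize only finitely many Euler characteristics and signatures
is false in general \cite{BV}, but it holds when there are enough rational
curves. Kaloti \cite{Kal} proved it for planar open books, Lisi and Wendl
\cite{LW} for planar spinal open books, and Li, Mak and Yasui \cite{LMY} for
contact manifolds with a uniruled cap; see also \cite{LM}. The fillings
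themselves can be infinite in number even in the planar case, as Baykur
\cite{Bay} has recently shown. In each of these finiteness theorems, the bound
is extracted from an auxiliary object: a monodromy, a framed spinal open book,
or a cap. The purpose of this note is to replace such bounds by a sharp one that
involves only elementary invariants of the plane field.

Let $(M,\xi)$ be a closed connected contact $3$-manifold. We write
$$
b := b_1(M), \qquad t := |\operatorname{Tor} H_1(M)| = a^2 s,
$$
where $a$ and $s$ are positive integers and $s$ is square-free. If $c_1(\xi)$
is torsion, then
$$
\theta(\xi) := c_1^2(W) - 2\chi(W) - 3\sigma(W) \in \QQ
$$
is the same for all almost complex $4$-manifolds $W$ bounded by $(M,\xi)$, and
it depends only on the homotopy class of $\xi$ \cite{Gom}. Set $\Lambda := 0$
if $a=1$, and
$$
\Lambda := \frac{a^2}{4(a-1)}
\left( \theta(\xi) + 2b + 2 + \frac{(s-1)(t-4)}{t} \right)
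\qquad \text{if } a \ge 2.
$$

\begin{thm}
\label{thm:main}
Suppose $(M,\xi)$ is supported by a planar spinal open book and $(W,\omega)$ is
a minimal strong filling of it. Then $c_1(\xi)$ is torsion, and
$$
0 \le -\sigma(W) \le \max\{t-1,\Lambda\},
\qquad |\chi(W) + \sigma(W) - 1| \le b.
$$
If $t$ is square-free, or if the spinal open book is an ordinary open book, then
$-\sigma(W) \le t-1$.
\end{thm}

\begin{thm}
\label{thm:sharp}
Let $b \ge 0$ and $t \ge 1$ be arbitrary integers. Among the fillings in
Theorem~\ref{thm:main} that have these values of $b$ and $t$ and satisfy
$\chi(W)+\sigma(W) = b+1$, there are:
\begin{enumerate}
\item one with $-\sigma(W) = t-1$;
\item if $t$ is not square-free, one with $-\sigma(W) = \Lambda = r$ for each
integer $r \ge 1$.
\end{enumerate}
\end{thm}

Thus a bound in terms of $b$ and $t$ alone exists if and only if $t$ is
square-free, and then the largest values of $|\sigma|$ and $\chi$ are exactly
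$t-1$ and $t+b$. For every other $t$, the largest values that occur with
$\theta(\xi) \le \theta_0$ are exactly $\lfloor \Lambda \rfloor$ and
$\lfloor \Lambda \rfloor + b + 1$, with $\Lambda$ evaluated at $\theta_0$,
provided this number is at least $t-1$. We do not claim sharpness for the
remaining values of $\theta$, of which there are finitely many for each $b$
and~$t$; see Remark~\ref{rem:small}.

The main theorem of \cite{LW} now takes the following uniform shape.

\begin{cor}
If $(M,\xi)$ is strongly fillable and supported by a planar spinal open book,
then there is a compact $4$-manifold $X$ with $-M \subset \p X$ such that, as
$W$ ranges over all minimal strong fillings, $W \cup_M X$ takes at most
$$
\left( \lfloor b/2 \rfloor + 1 \right) \cdot \max\{t,\Lambda+1\}
$$
diffeomorphism types.
\end{cor}
\begin{proof}
For the spine removal cobordism $X$ (see \S\ref{sec:spine}), we have
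$W \cup_M X \cong (\Sigma_0 \times S^2) \# m \overline{\CP}{}^2$, where the
number of boundary components of the surface $\Sigma_0$ does not depend on~$W$.
By additivity,
$$
m = -\sigma(W) - \sigma(X), \qquad
2\chi(\Sigma_0) = (\chi+\sigma)(W) + (\chi+\sigma)(X).
$$
The first number takes at most $\max\{t,\Lambda+1\}$ values. The second is
constant modulo~$4$ and is confined to an interval of length~$2b$.
\end{proof}

One can ask whether the spinal open book is needed at all. A concave filling
$(P,\omega_P)$ of $(M,\xi)$ with induced contact form $\alpha_P$ is a
\defin{uniruled cap} in the sense of \cite{LMY} if
$c_1(P) \cdot [(\omega_P,\alpha_P)] > 0$, where
$[(\omega_P,\alpha_P)] \in H^2(P,\p P;\RR)$. Our bound extends to this larger
setting at the cost of one constant.

\begin{thm}
\label{thm:uniruled}
Suppose $(M,\xi)$ admits a uniruled cap and $(W,\omega)$ is a minimal strong
filling of it. Then $c_1(\xi)$ is torsion, and
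$$
0 \le -\sigma(W) \le \max\{t+7,\Lambda\},
\qquad |\chi(W) + \sigma(W) - 1| \le b.
$$
For every odd $t$ there is an example with $-\sigma(W) = t+7$.
\end{thm}

Let us recall the terminology from \cite{LVW}. A \defin{spinal open book} cuts
$M$ along tori into two regions. The \defin{spine} is a disjoint union of
products $\Sigma_i \times S^1$, where each $\Sigma_i$ is a compact connected
oriented surface with boundary. The \defin{paper} fibers over $S^1$, and the
components of its fibers, called \defin{pages}, are bounded by circles
$\{\text{pt}\} \times S^1$ of the spine. The decomposition is \defin{planar} if
the pages have genus zero. It supports $\xi$ if some Reeb vector field is
positively transverse to the interiors of the pages and positively tangent to
the circles of the spine. In the planar and strongly fillable case, all pages
have the same number $k_i \ge 1$ of boundary circles on
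$\Sigma_i \times S^1$. We will prove $-\sigma(W) \le t-1$ whenever the $k_i$
have no common factor, which includes ordinary open books.

\begin{remark}
The new content of Theorems~\ref{thm:main} and~\ref{thm:uniruled} is the upper
bound on $-\sigma$. The vanishing of $b_2^+$ and restrictions on $\chi+\sigma$
go back to \cite{Etn,Wan,LMY}. Embeddings of the intersection form into a
diagonal lattice were found by Etnyre \cite{Etn} for planar open books, and by
Beke and Plamenevskaya \cite{BP} for planar multilinks. The closest precedents
we know for the bound itself are two special cases of $-\sigma \le t-1$.
Ghiggini, Golla and Plamenevskaya \cite{GGP} proved that minimal fillings of
planar integral homology spheres are homology balls. For lens spaces, bounds of
this kind, with refinements involving the fundamental group of the filling, are
due to Fossati \cite{Fos} and to Aceto, McCoy and Park \cite{AMP}.
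\end{remark}

\begin{example}
For $k=6,7,8$, the link of the $E_k$ singularity has $t = 9-k$ and a Stein
filling of signature~$-k$. It is therefore not supported by any planar spinal
open book (compare \cite{BP} for multilinks). By Theorem~\ref{thm:uniruled},
the connected sum of two copies of the $E_8$ link does not even have a uniruled
cap. The links of the $D_r$ singularities have $t=4$ and $\theta = r-2$, and
their Milnor fibers satisfy $-\sigma = \Lambda = r$.
\end{example}

Here is an outline of the argument. Spine removal places $W$ in a blown-up ruled
surface, disjoint from a multisection that meets every component of every fiber.
This embeds the intersection lattice of $W$ in a diagonal lattice $\ZZ^m$. The
number $m$ depends on the spinal open book, and we make no attempt to bound it.
Instead, we use the fact that the determinant of the sublattice divides~$t$. By
the Cauchy--Binet formula, this bounds the rank unless the sublattice contains
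multiples of coordinate vectors. Each such coordinate belongs to a singular
fiber whose two components share the multisection in proportions $w$ and $1-w$,
where $aw$ is an integer. It contributes $4w(1-w) \ge 4(a-1)/a^2$ to
$c_1^2 - \sigma$, and this explains the slope of~$\Lambda$. For a general
uniruled cap, there need not be a fiber class orthogonal to $H_2(W)$. We then
run a homological minimal model program, which either produces such a class or
proves the bound $t+7$.

No such theorem holds for negative definite fillings of arbitrary contact
manifolds. Attaching a Stein handle to the ball along a right-handed trefoil
with $\operatorname{tb}=0$ and $\operatorname{rot}=1$, and taking $n$-fold
boundary sums, gives negative definite Stein fillings with $b=0$, $t=1$,
$\theta=-2$ and $\sigma=-n$. We leave an intermediate case open.

\begin{question}
Are the signatures of the minimal fillings of a contact L-space bounded in terms
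of $t$ and $\theta$?
\end{question}

\subsection*{Acknowledgements}
The geometric input in \S\ref{sec:spine} is that of Lisi and Wendl, and the
examples in \S\ref{sec:examples} use a construction of Min, Roy and Wang. The
count of minors in Lemma~\ref{lem:primitive} is a standard estimate for the
number of bases of a matroid (cf.~\cite{Mur}), and the vectors of minimal
support used there are the elementary vectors of \cite{Roc}. In
\S\ref{sec:general} we borrow Cremona reduction (cf.~\cite{LL}), the inequality
$(K+D)^2 \ge 0$ of adjunction theory, whose use for bounding fillings appears in
\cite{LMY}, and the scheme of the minimal model program with scaling.

\section{The proofs}

\subsection{The intersection lattice}

Homology has integer coefficients unless stated otherwise. For a filling $W$ of
$M$, let $L_W$ be the quotient of $H_2(W)$ by the kernel of the intersection
form, equipped with the pairing $\langle A,B \rangle := -A \cdot B$. If
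$b_2^+(W)=0$, this is a positive definite lattice of rank $-\sigma(W)$.
Determinants of lattices are taken in absolute value, and the zero lattice has
determinant~$1$. The \defin{saturation} of a sublattice consists of all lattice
points in its real span, and a sublattice equal to its saturation is
\defin{primitive}. We begin with two standard facts.

\begin{lemma}
\label{lem:det}
The determinant of $L_W$ divides~$t$.
\end{lemma}
\begin{proof}
The cokernel $Q$ of $H_2(W) \to H_2(W,M) \cong H^2(W)$ injects into $H_1(M)$.
It also maps with finite kernel onto the cokernel $Q'$ of
$H_2(W) \to \Hom(H_2(W),\ZZ)$. Hence the torsion of $Q$ maps onto the torsion
of $Q'$, which has order $\det L_W$.
\end{proof}

\begin{lemma}
\label{lem:chi}
If all minimal strong fillings $W$ of $(M,\xi)$ have $b_2^+(W)=0$, then they all
satisfy $|\chi(W)+\sigma(W)-1| \le b$.
\end{lemma}
\begin{proof}
Concave fillings $P$ of $(M,\xi)$ exist by \cite{EH}, and they have $b_2^+>0$
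because
\begin{equation}
\label{eqn:cap}
[(\omega_P,\alpha_P)]^2 = \int_P \omega_P^2 + \int_M \alpha_P \wedge d\alpha_P > 0.
\end{equation}
If $H_1(M) \to H_1(W)$ were not onto, then $W$ would have a connected finite
cover whose boundary consists of several copies of~$M$. Capping all but one of
them and blowing down would give a minimal filling with $b_2^+>0$. So the map is
onto, and therefore $b_1(W) \le b$ and $b_3(W)=0$. The exact sequence of $(W,M)$
now shows that the kernel of the intersection form has rank $b - b_1(W)$. Thus
$\chi(W)+\sigma(W) = 1 + b - 2b_1(W)$.
\end{proof}

\subsection{Spine removal}
\label{sec:spine}

Give $\ZZ^m$ its Euclidean pairing, with standard basis $e_1,\ldots,e_m$, and
put $\one := \sum_j e_j$. A \defin{weighted embedding} for a filling $W$
consists of an isometric embedding $L_W \subset \ZZ^m$ and a vector
$w \in (0,1)^m$ such that
$$
\langle w,x \rangle \in \ZZ \qquad\text{and}\qquad
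c_1(A) = \langle \one - 2w, x \rangle
$$
for every $A \in H_2(W)$, where $x \in \ZZ^m$ denotes the image of~$A$. If one
exists, then $b_2^+(W)=0$. Moreover $c_1$ vanishes on the image of $H_2(M)$, so
$c_1(\xi)$ is torsion, and
\begin{equation}
\label{eqn:c1}
c_1^2(W) = -|\kappa|^2,
\end{equation}
where $\kappa$ is the orthogonal projection of $\one-2w$ to the real span
of~$L_W$.

\begin{lemma}
\label{lem:weights}
Suppose $W$ lies in a symplectic $4$-manifold $Z$ with a Lefschetz fibration by
symplectic spheres of class $F$, whose singular fibers are pairs of exceptional
spheres of classes $E_j$ and $F-E_j$, $j=1,\ldots,m$. Assume that the image of
$H_2(W)$ lies in the subgroup with basis $F,E_1,\ldots,E_m$. Assume also that
some homomorphism $\beta : H_2(Z) \to \RR$ vanishes on this image and is
positive on $F$ and on all $E_j$ and $F-E_j$. Then $W$ has a weighted embedding
with $w_j = \beta(E_j)/\beta(F)$.
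\end{lemma}
\begin{proof}
Clearly $0<w_j<1$. Write the image of $A \in H_2(W)$ as $nF + \sum_j x_j E_j$.
Then $A \cdot A = -|x|^2$, so $A \mapsto x$ induces an isometric embedding
of~$L_W$. The equation $\beta(A)=0$ says that $\langle w,x \rangle = -n$, and
hence $c_1(A) = 2n + \sum_j x_j = \langle \one-2w,x \rangle$.
\end{proof}

Now let $W$ be a minimal strong filling of a planar spinal open book. Let $X$ be
the symplectic cobordism obtained by attaching $\Sigma_i \times \DD^2$ along
each component of the spine, and let $C_i = \Sigma_i \times \{0\}$ be the
co-cores. We use the following results of \cite[\S 2.1 and \S 2.2]{LW}.
\begin{itemize}
\item The manifold $Z := W \cup_M X$ has a Lefschetz fibration by symplectic
spheres over a compact surface $\Sigma_0$ with one boundary circle for each
component of the paper. Its singular fibers are pairs of exceptional spheres,
and $Z \cong (\Sigma_0 \times S^2) \# m\overline{\CP}{}^2$. In particular,
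$F,E_1,\ldots,E_m$ is a basis of $H_2(Z)$.
\item The $C_i$ are properly embedded and disjoint from $W$, and
$C_i \cdot F = k_i$. Each component of a singular fiber meets
$C := \bigcup_i C_i$, and all these intersections are positive.
\end{itemize}
Lemma~\ref{lem:weights} therefore applies with $\beta(A) := C \cdot A$, and $W$
has a weighted embedding.

\subsection{Sublattices of the diagonal lattice}

\begin{lemma}
\label{lem:primitive}
Let $L \subset \ZZ^m$ be a primitive sublattice of rank $r$ and determinant $d$
that contains none of the~$e_j$.
\begin{enumerate}
\item We have $r \le d-1$.
\item Suppose $L \ne 0$, $\nu \ge 1$ is an integer, and $w \in (0,1)^m$
satisfies $\nu \langle w,x \rangle \in \ZZ$ for all $x \in L$. Then the
projection $\kappa$ of $\one-2w$ to $L \otimes \RR$ satisfies
$|\kappa|^2 \le (d - 2/\nu)^2/d$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $L \ne 0$ and, after deleting coordinates, that no coordinate
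vanishes identically on~$L$. Let $G$ be an $r \times m$ matrix whose rows form a
basis of~$L$. By the Cauchy--Binet formula, $d$ is the sum of the squares of the
maximal minors of~$G$.

We claim that $m \le d$. Rational row operations and a permutation of the
columns bring $G$ to the form $(I \,|\, N)$. The nonzero maximal minors of $G$
correspond bijectively to the nonsingular square submatrices of $N$, the empty
one included. No column of $N$ is zero. No row is zero either, since $L$ is
primitive and contains no~$e_j$; in particular $r<m$. Consider the bipartite
graph whose $m$ vertices are the rows and columns of $N$ and whose edges are its
nonzero entries. If its components have $m_1,\ldots,m_k$ vertices, then
$m_i \ge 2$ and the $i$th component has at least $m_i-1$ edges. Choosing at most
one edge in each component gives a nonsingular submatrix, and distinct choices
give distinct submatrices. Hence $d \ge \prod_i m_i \ge \sum_i m_i = m$. This
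proves the claim and~(1).

For (2), we first show that
\begin{equation}
\label{eqn:l1}
\langle \one-2w,x \rangle \le \left( 1 - \frac{2}{\nu d} \right) \|x\|_1
\qquad \text{for all } x \in L \otimes \RR,
\end{equation}
where $\|x\|_1 := \sum_j |x_j|$. It suffices to check this when $x$ is a vertex
of the polytope $\{ x \in L \otimes \RR \ |\ \|x\|_1 \le 1 \}$. A vertex spans
the space of all $y \in L \otimes \RR$ whose support lies in that of~$x$. For
otherwise some such $y \ne 0$ would satisfy
$\sum_j \operatorname{sign}(x_j) y_j = 0$, and $x \pm \epsilon y$ would lie in
the polytope for small~$\epsilon$. Thus the columns $G_j$ of $G$ with $x_j=0$
have rank $r-1$. Choose $r-1$ independent ones, forming a matrix $G'$, and set
$v_j := \det(G' \,|\, G_j)$ for $j=1,\ldots,m$. Then $v$ is a nonzero integer
combination of the rows of $G$ that vanishes wherever $x$ does, so after a
change of sign it is a positive multiple of~$x$. Its nonzero entries are, up to
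sign, maximal minors of $G$ on distinct sets of columns, and therefore
$\|v\|_1 \le |v|^2 \le d$. The number
$$
\|v\|_1 - \langle \one-2w,v \rangle = \sum_j (|v_j| - v_j) + 2\langle w,v \rangle
$$
belongs to $\frac{2}{\nu}\ZZ$, and it is positive since $|1-2w_j|<1$. It is thus
at least $\frac{2}{\nu} \ge \frac{2}{\nu d}\|v\|_1$, which proves
\eqref{eqn:l1}.

Now take $x = \kappa$ in \eqref{eqn:l1}. The left hand side is $|\kappa|^2$,
while $\|\kappa\|_1 \le \sqrt{m}\,|\kappa| \le \sqrt{d}\,|\kappa|$. Since
$d \ge 2$, we obtain $|\kappa|^2 \le d \left(1 - \frac{2}{\nu d}\right)^2$.
\end{proof}

\begin{prop}
\label{prop:lattice}
Suppose a filling $W$ of $(M,\xi)$ has a weighted embedding and
$r := -\sigma(W) \ge t$. Then the real span of $L_W$ contains some $e_j$, we
have $a \ge 2$, and
\begin{equation}
\label{eqn:key}
\frac{4(a-1)}{a^2}\, r \le c_1^2(W) - \sigma(W) + \frac{(s-1)(t-4)}{t}.
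\end{equation}
\end{prop}
\begin{proof}
Let $\overline{L}$ be the saturation of $L_W$ in $\ZZ^m$, and let $\nu$ be the
index of $L_W$ in it. Then $\nu\langle w,x \rangle \in \ZZ$ for all
$x \in \overline{L}$. Order the coordinates so that $e_1,\ldots,e_n$ are the
coordinate vectors lying in~$\overline{L}$. Then
$\overline{L} = \ZZ^n \oplus L_1$, where $L_1 \subset \ZZ^{m-n}$ is primitive
and contains no coordinate vector. Put $d := \det L_1$. By Lemma~\ref{lem:det},
$\nu^2 d$ divides $t$, and so $\nu$ divides~$a$.

If $n=0$, then Lemma~\ref{lem:primitive} gives $r \le d-1 < t$. Hence $n \ge 1$.
For $j \le n$, the number $\nu w_j$ is an integer strictly between $0$
and~$\nu$. It follows that $a \ge \nu \ge 2$ and $|1-2w_j| \le 1-2u$, where
$u := 1/\nu$. We claim that
\begin{equation}
\label{eqn:split}
|\kappa|^2 \le (r-1)(1-2u)^2 + \frac{(d-2u)^2}{d}.
\end{equation}
If $L_1=0$, this holds because $n=r$ and $d=1$. Otherwise $n \le r-1$, and it
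follows by applying Lemma~\ref{lem:primitive}(2) to~$L_1$.

The last term of \eqref{eqn:split} increases with $d$ for $d \ge 1$. Replacing
$d$ by its upper bound $tu^2$ and expanding gives
\begin{equation}
\label{eqn:g}
|\kappa|^2 \le g(u) := r(1-2u)^2 + (t-4)\left( u^2 - \frac{1}{t} \right).
\end{equation}
If $\nu \ne a$, then $a \ge 2\nu \ge 4$, so
$\frac{1}{\nu} + \frac{1}{a} \le \frac{3}{4}$. As $4r+t-4 \le 5r$, we get
$$
g\left(\tfrac{1}{a}\right) - g\left(\tfrac{1}{\nu}\right) =
\left( \tfrac{1}{\nu} - \tfrac{1}{a} \right)
\left( 4r - (4r+t-4)\left( \tfrac{1}{\nu} + \tfrac{1}{a} \right) \right) > 0.
$$
Thus $|\kappa|^2 \le g(1/a)$ in every case. By \eqref{eqn:c1}, this is
equivalent to \eqref{eqn:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \S\ref{sec:spine}, every minimal filling has a weighted embedding. Hence
$c_1(\xi)$ is torsion, $\sigma(W) \le 0$, and Lemma~\ref{lem:chi} gives the
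estimate for $\chi+\sigma$. Consequently
\begin{equation}
\label{eqn:theta}
c_1^2(W) - \sigma(W) = \theta(\xi) + 2\big(\chi(W)+\sigma(W)\big)
\le \theta(\xi) + 2b + 2.
\end{equation}
If $-\sigma(W) \ge t$, then $a \ge 2$, and \eqref{eqn:key} and
\eqref{eqn:theta} give $-\sigma(W) \le \Lambda$.

Finally, suppose the $k_i$ have no common factor. Then some integer combination
$C'$ of the co-cores satisfies $C' \cdot F = 1$. Since $C'$ pairs trivially with
$H_2(W)$, the proof of Lemma~\ref{lem:weights} shows that
$\langle w,x \rangle = \sum_j (C' \cdot E_j)\, x_j$ on $L_W$, and hence on its
real span. No $w_j$ is an integer, so this span contains no~$e_j$.
Proposition~\ref{prop:lattice} then forces $-\sigma(W) \le t-1$.
\end{proof}

\begin{remark}
\label{rem:small}
If $-\sigma(W) < t$ in Theorem~\ref{thm:main}, the same argument gives
$$
-c_1^2(W) \le \frac{(t-2)^2}{t}, \qquad\text{and thus}\qquad
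0 \le -\sigma(W) \le \theta(\xi) + 2b + 2 + \frac{(t-2)^2}{t}.
$$
Indeed, if $\nu=1$, then $n=0$ and we apply Lemma~\ref{lem:primitive}(2). If
$\nu \ge 2$, then \eqref{eqn:g} is still valid, and the convex function $g$ is
at most $(t-2)^2/t$ at both ends of the interval $[1/\sqrt{t},1/2]$. Since
$t\,\theta(\xi)$ is an integer by Lemma~\ref{lem:det}, only finitely many values
of $\theta$ with $\Lambda < t-1$ occur for a given $b$ and a given $t$ that is
not square-free.
\end{remark}

\subsection{Extremal fillings}
\label{sec:examples}

We reverse spine removal by means of the nearly Lefschetz fibrations of
\cite{MRW}. Take a sphere with holes and a word in two kinds of mapping classes:
positive Dehn twists along curves with holes on both sides, and positive
boundary interchanges, i.e.~half-twists that exchange two holes. The word
determines a Lefschetz fibration $Z \to \DD^2$ by spheres, with a singular fiber
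for each Dehn twist, and a multisection $C \subset Z$ that passes through the
holes and has a simple branch point for each interchange. Let $W$ be the
complement of a tubular neighborhood of~$C$. Its boundary $M$ carries a planar
spinal open book. By \cite[Theorem~D]{MRW} (see also \cite{BRW}), $W$ has a
symplectic structure with symplectic fibers that makes it a minimal strong
filling of the supported contact structure. Its first Chern class is the
restriction of $c_1(Z)$.

Since $H_1(Z) = H_3(Z) = 0$, the sequence of the pair $(Z,W)$ reads
$$
0 \to H_1(C) \to H_2(W) \to H_2(Z) \stackrel{\iota}{\to} H_0(C) \to H_1(W) \to 0,
$$
where $\iota$ records the intersection numbers with the components of~$C$. The
intersection form is definite on $\ker\iota$, so $L_W \cong \ker\iota$. If
$\iota$ is onto, then $H_1(W)=0$, so the intersection form presents $H_1(M)$,
and we find
\begin{equation}
\label{eqn:examples}
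b = b_1(C), \qquad t = \det L_W, \qquad \chi(W)+\sigma(W) = b+1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For (1), take three holes. Use $b+1$ interchanges of the first two, and $t$ Dehn
twists around the first. Then $C$ consists of a section and a connected
bisection, $b_1(C)=b$, and
$$
\iota\Big( nF + \sum_{j=1}^t x_j E_j \Big) = \Big( n,\ 2n + \sum_{j=1}^t x_j \Big).
$$
This map is onto, and $L_W = \{ x \in \ZZ^t \ |\ \sum_j x_j = 0 \}$ has rank
$t-1$ and determinant~$t$. Now apply \eqref{eqn:examples}.

For (2), take $as$ holes, labeled $(i,k)$ with $1 \le i \le s$ and
$1 \le k \le a$. Use the following letters:
\begin{itemize}
\item one interchange of $(i,k)$ with $(i,k+1)$ for all $i$ and all $k<a$, and
$b$ further interchanges of $(1,1)$ with $(1,2)$;
\item $r-1$ Dehn twists along a curve enclosing exactly $(1,1),\ldots,(s,1)$;
\item one Dehn twist around each hole $(i,1)$.
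\end{itemize}
These curves have holes on both sides because $a \ge 2$. The multisection has
$s$ components, each of degree $a$, and $b_1(C)=b$. Let $E_j$ be the component
of the $j$th singular fiber on the enclosed side. Denote the coefficients of the
$E_j$ by $x_1,\ldots,x_{r-1}$ and $y_1,\ldots,y_s$ for the two kinds of Dehn
twists, and that of $F$ by~$n$. The $i$th component of $\iota$ is
$an + \sum_j x_j + y_i$. So $\iota$ is onto, and
$$
L_W = \Big\{ (x,y) \in \ZZ^{r-1} \times \ZZ^s \ \Big|\
y_1 = \ldots = y_s, \quad \sum_j x_j + y_1 \equiv 0 \bmod a \Big\}
$$
has rank $r$ and determinant $a^2 s$. By \eqref{eqn:examples}, $M$ has the
required $b$ and $t$, and equality holds in \eqref{eqn:theta}.

The weights given by Lemma~\ref{lem:weights} for $\beta(A) = C \cdot A$ are
$1/a$ on the $x$-coordinates and $1/(as)$ on the $y$-coordinates. Thus $\one-2w$
already lies in the real span of $L_W$, and
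$$
|\kappa|^2 = (r-1)\left(1 - \frac{2}{a}\right)^2 + s\left(1 - \frac{2}{as}\right)^2
= g(1/a).
$$
Equality therefore holds in \eqref{eqn:key} as well, which means $r = \Lambda$.
\end{proof}

\subsection{The general case of uniruled caps}
\label{sec:general}

Let $Z$ now be a closed symplectic $4$-manifold that is rational or ruled, with
blowups allowed. Call a class in $H_2(Z)$ \defin{exceptional} or \defin{conic}
if it is represented by an embedded symplectic sphere of square $-1$ or $0$
respectively. We need the following facts from \cite{McD,Wen}.
\begin{itemize}
\item A conic class is the fiber class of a Lefschetz fibration over a closed
surface whose singular fibers are pairs of exceptional spheres. Either there is
such a fibration with base of positive genus, or $Z$ is $S^2 \times S^2$, or $Z$
is a blowup of~$\CP^2$.
\item Pairwise orthogonal exceptional classes can be blown down simultaneously.
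The result $Z'$ is rational or ruled, $H_2(Z')$ is their orthogonal complement,
and the exceptional and conic classes of $Z'$ remain so in~$Z$.
\end{itemize}

The lattice $H_2(Z)$ is unimodular with $b_2^+=1$. Let
$\mathcal{P} \subset H_2(Z;\RR)$ be the component of $\{\beta^2>0\}$ on which
the symplectic area is positive. Two nonzero elements of its closure pair
nonnegatively, and they pair to zero only if they are proportional null vectors.
Given a compact subset of $\mathcal{P}$ and a constant $R$, only finitely many
integral classes $A$ with $A^2 \ge -1$ satisfy $|\beta \cdot A| \le R$ for some
$\beta$ in that subset. In particular, the hyperplanes orthogonal to exceptional
classes are locally finite in~$\mathcal{P}$. We call $\beta \in \mathcal{P}$
\defin{admissible} if $c_1(\beta)>0$ and $\beta \cdot E>0$ for every exceptional
class~$E$. This is an open condition.

\begin{lemma}
\label{lem:admissible}
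Let $\beta$ be admissible.
\begin{enumerate}
\item If $b_2(Z) \ge 2$, then some conic class $F$ satisfies
$(\beta \cdot F)\, c_1(\beta) \le 3\beta^2$.
\item If $\beta$ is integral, then $b_2(Z) \le \beta^2 + 8$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $Z$ fibers over a surface of genus $p \ge 1$, with fiber
class $F$ and $m$ singular fibers. Put $f := \beta \cdot F$ and
$\mu_j := \beta \cdot E_j \in (0,f)$. Complete $F,E_1,\ldots,E_m$ to a basis by
a section $S$ orthogonal to the $E_j$, so that $c_1(S) = 2-2p+S^2$. Expanding
$\beta$ in this basis gives
$$
0 < f\, c_1(\beta) = \beta^2 + (2-2p) f^2 - \sum_{j=1}^m \mu_j (f-\mu_j).
$$
This proves (1). For integral $\beta$ it gives $\beta^2 > m = b_2(Z)-2$, proving
(2).

If $Z = S^2 \times S^2$, then (2) is trivial. If $\beta$ pairs with the two
rulings to $f \le f'$, then $f\, c_1(\beta) = 2f(f+f') \le 2\beta^2$, proving
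(1).

It remains to treat an $n$-fold blowup of $\CP^2$. Among all ways of blowing $Z$
down to $\CP^2$, choose one whose line class $H$ minimizes $\beta \cdot H$.
Write $\beta = hH - \sum_i \mu_i E_i$ with $\mu_1 \ge \ldots \ge \mu_n > 0$, and
set $\mu_i := 0$ for $i>n$. Then
\begin{equation}
\label{eqn:reduced}
h \ge \mu_1 + \mu_2 + \mu_3.
\end{equation}
For $n \ge 3$, this holds because $2H-E_1-E_2-E_3$ is the line class of another
blowdown. For $n=2$ it holds because $H-E_1-E_2$ is exceptional, and for
$n \le 1$ because $\beta \in \mathcal{P}$.

For (1), take $F := H-E_1$ and $f := \beta \cdot F = h - \mu_1$. If
$3\mu_1 \le h$, then
$$
3\beta^2 - f\, c_1(\beta) \ge 3\beta^2 - h\, c_1(\beta)
= \sum_i \mu_i (h - 3\mu_i) \ge 0.
$$
Otherwise $2\mu_1 > f$, and we use the identity
$$
2\beta^2 - f\, c_1(\beta) = \big[ f(2\mu_1-f) - \mu_2(2\mu_2-f) \big]
+ \sum_{i \ge 3} \mu_i (f - 2\mu_i).
$$
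By \eqref{eqn:reduced}, $\mu_2 \le \min\{f,\mu_1\}$ and $2\mu_i \le f$ for
$i \ge 3$. So the bracket and the sum are both nonnegative.

For (2), we may assume $n \ge 9$. The class $\gamma := \beta - \PD(c_1)$ has
coefficients $h' = h-3$ and $\mu_i' = \mu_i - 1 \ge 0$, which again satisfy
\eqref{eqn:reduced}. Hence
$$
\gamma^2 - \mu_3'\, c_1(\gamma) = h'(h'-3\mu_3') + \sum_i \mu_i'(\mu_3'-\mu_i')
\ge \sum_{i=1}^2 (h'-\mu_i')(\mu_i'-\mu_3') \ge 0.
$$
Since $c_1(\gamma) = c_1(\beta) + n - 9 > 0$, it follows that
$0 \le \gamma^2 = \beta^2 - 2c_1(\beta) + 9 - n \le \beta^2 + 7 - n$.
\end{proof}

\begin{prop}
\label{prop:mmp}
Let $L \subset H_2(Z)$ be a primitive sublattice that is orthogonal to an
admissible class~$\beta$. Then $L$ is orthogonal to a conic class, or
$\rank L \le \det L + 7$.
\end{prop}
\begin{proof}
We argue by induction on $b_2(Z)$. The lattice $L$ is negative definite, so its
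orthogonal complement $N$ is nondegenerate, and $\det N = \det L$. If $N$ has
rank~$1$, then it is generated by an admissible class of square $\det L$, and
Lemma~\ref{lem:admissible}(2) gives the result.

Assume $\rank N \ge 2$, and let $c \in N \otimes \RR$ be dual to the restriction
of~$c_1$. After perturbing $\beta$ within $N \otimes \RR$, we may assume that it
is not proportional to~$c$. Put $\beta_\lambda := \beta - \lambda c$ and
$q(\lambda) := \beta_\lambda^2$, so that $q'(\lambda) = -2c_1(\beta_\lambda)$.
At $\lambda = \beta^2/c_1(\beta)$, the class $\beta_\lambda$ is nonzero and
orthogonal to $\beta$, so $q$ is negative there. As $q$ has degree at most~$2$,
its first positive zero $\lambda_0$ is simple. The affine function $q'$ is
negative at $0$ and at $\lambda_0$, so $c_1(\beta_\lambda) > 0$ on all of
$[0,\lambda_0]$. Also $\beta_\lambda \in \mathcal{P}$ for
$0 \le \lambda < \lambda_0$.

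\emph{Case 1: $\beta_\lambda$ is admissible for all
$\lambda \in [0,\lambda_0)$.} Put $\eta := \beta_{\lambda_0} \ne 0$ and write
$\beta_\lambda = \epsilon\beta + (1-\epsilon)\eta$, where
$\epsilon = 1 - \lambda/\lambda_0$. Then $\beta_\lambda^2 = O(\epsilon)$, while
$c_1(\beta_\lambda)$ is bounded away from zero. Lemma~\ref{lem:admissible}(1)
provides conic classes $F_\epsilon$ and a constant $R$ with
$$
\epsilon\, \beta \cdot F_\epsilon + (1-\epsilon)\, \eta \cdot F_\epsilon \le R\epsilon.
$$
Both terms on the left are nonnegative. Thus $\beta \cdot F_\epsilon \le R$, so
$F_\epsilon$ equals a fixed class $F$ along some sequence $\epsilon \to 0$. In
the limit we get $\eta \cdot F = 0$. Hence $F$ is proportional to $\eta$, and so
it is orthogonal to~$L$.

\emph{Case 2: there is a first $\lambda \in (0,\lambda_0)$ for which
$\beta_\lambda$ is not admissible.} Then $\beta_\lambda$ pairs to zero with some
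exceptional classes $E_1,\ldots,E_k$, where $k \ge 1$, and positively with all
others. The $E_i$ are pairwise orthogonal, because they have square $-1$, have
positive area, and lie in a negative definite subspace. Blow them down to obtain
$Z'$, in which $\beta_\lambda$ is admissible. Consider the orthogonal projection
$L \to H_2(Z')$. Let $L_0$ be its kernel and $L'$ the saturation of its image.
Then $L'$ is orthogonal to $\beta_\lambda$. A conic class of $Z'$ orthogonal to
$L'$ is also orthogonal to $L$, so by induction we may assume
$\rank L' \le \det L' + 7$.

The lattice $L_0$ is primitive in $\bigoplus_i \ZZ E_i$, and it contains no
$E_i$ because $\beta \cdot E_i > 0$. Lemma~\ref{lem:primitive}(1) therefore gives
$\det L_0 \ge \rank L_0 + 1$. Now $\det L$ is the product of $\det L_0$ and the
determinant of the projection of $L$ to the orthogonal complement of~$L_0$.
Projecting further to $H_2(Z')$ does not increase this determinant, since
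everything takes place in the definite space $\beta_\lambda^\perp$. Passing to
the saturation does not increase it either. We conclude that
\[
\det L \ge (\rank L_0 + 1)\det L' \ge \rank L_0 + \det L' \ge \rank L - 7. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniruled}]
Glue $W$ to the uniruled cap $P$ to obtain a closed symplectic manifold~$Z$. Let
$\beta \in H_2(Z;\RR)$ be the image of the class in $H_2(P;\RR)$ dual to
$[(\omega_P,\alpha_P)]$. Li, Mak and Yasui \cite{LMY} prove that $Z$ is rational
or ruled and that, since $W$ is minimal, every exceptional class pairs positively
with~$\beta$ (both statements are recalled in \cite[\S 2.1 and \S 3.1]{LM}). The
square and the symplectic area of $\beta$ both equal the positive number in
\eqref{eqn:cap}, and $c_1(\beta)>0$ by assumption. So $\beta$ is admissible.

The image of $H_2(W)$ in $H_2(Z)$ is orthogonal to $\beta$ and thus negative
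definite, so up to sign it is a copy of~$L_W$. It follows that $b_2^+(W)=0$ and
that $c_1(\xi)$ is torsion. Lemma~\ref{lem:chi} gives the estimate for
$\chi+\sigma$, and hence also \eqref{eqn:theta}.

Suppose $-\sigma(W) > t+7$. The saturation of the image of $H_2(W)$ has
determinant at most $t$ by Lemma~\ref{lem:det}, so it is orthogonal to a conic
class $F$ by Proposition~\ref{prop:mmp}. For the corresponding fibration,
$F^\perp$ has the basis $F,E_1,\ldots,E_m$. Lemma~\ref{lem:weights} therefore
gives a weighted embedding, and Proposition~\ref{prop:lattice} together with
\eqref{eqn:theta} yields $-\sigma(W) \le \Lambda$.

For the last assertion, write $t = 2k-3$ with $k \ge 2$. Blow up $2k+3$ points
on a smooth curve of bidegree $(2,k)$ in $\CP^1 \times \CP^1$. The proper
transform $D$ has $D^2 = t$ and $c_1(D)=1$, so a tubular neighborhood of it is a
uniruled cap. Its boundary is a circle bundle whose first homology has torsion
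of order~$t$, and its complement $W$ is a strong filling of signature
$-(2k+4) = -(t+7)$. Finally, $D = \PD(c_1) + (k-2)F$ for a conic class~$F$. By
positivity of intersections, $D \cdot E \ge 1$ for every exceptional class $E$,
so $W$ is minimal.
\end{proof}

\end{document}
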